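\documentclass[10pt]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bfseries A short proof of the simplicity theorem for\\
Shen--Larsson modules over $\cS'(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$. A simple module $P$ over the Weyl superalgebra $K_{1,n}$ and a simple weight
module $V$ over $\mathfrak{sl}(1,n)$ define a Shen--Larsson module $F(P,V)$ over the
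superconformal algebra $\cS'(1,n)$. J.~Hu, R.~L\"u and X.~Wang determined when $F(P,V)$ is
simple and described its simple subquotients when it is not. We give a short, self-contained
proof of these results. One density lemma settles both the simple case and the
non-simple modules with nontrivial $V$, and each use of it rests on a one-line identity.
As an application, we recover their list of simple cuspidal modules from the highest weight
classification of C.~Mart\'inez, O.~Mathieu and E.~Zelmanov.
\end{abstract}

\section{Introduction}

The symbols $\Z$, $\Z_+$ and $\C$ stand for the integers, the nonnegative integers and the
complex numbers, and $n\ge2$ is a fixed integer. Superconformal algebras, in the sense of Kac
and van de Leur \cite{KV}, are simple $\Z$-graded Lie superalgebras that contain the Witt
algebra and have homogeneous components of bounded dimension. One of the basic examples is
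$\cS'(1,n)$, the derived algebra of the Lie superalgebra of divergence-free derivations of
$A=\C[t^{\pm1}]\otimes\Lambda(n)$.

Shen \cite{S} and Larsson \cite{L} gave an algebraic construction of tensor modules over Lie
algebras of vector fields. The simplicity of these modules, with an arbitrary simple module
over the Weyl algebra in place of the functions, was studied in \cite{LLZ} for Witt algebras,
in \cite{DGYZ,HL1} for divergence-free vector fields, and in \cite{XW} for Witt superalgebras.
The same modules underlie the classification theorems of \cite{BF,BFIK,CLX}.

The case of $\cS'(1,n)$ was settled by Hu, L\"u and Wang \cite{HLW}. Their main result has two
parts. First, $F(P,V)$ is simple unless $V$ is one of the modules $N_{n,1}(\lambda)$ recalled in
Section~\ref{s:weyl}. Second, the simple subquotients of $F(P,N_{n,1}(\lambda))$ are given by a
de Rham complex. Their proof expands a product of two vector fields as a cubic polynomial in an
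exponent and extracts its two leading coefficients. It identifies the exceptional $V$ through
Kac modules and a classification lemma from \cite{XW}. Three separate density arguments then
give simplicity in the general case, uniqueness of the simple submodule in the exceptional
case, and simplicity of the image of the differential.

The aim of this paper is a simpler proof of both parts. Our starting point is that it suffices
to multiply fields
\[
X=f\frac{\p}{\p\xi_i},\qquad Y=g\frac{\p}{\p\xi_j}\qquad(i\ne j),
\]
where $f$ does not involve $\xi_i$ and $g$ does not involve $\xi_j$. These fields act by
operators commuting with $t$, so their products never have to be expanded. At the same time,
the products $fg$ span all of $A$. The two computations of \cite[Lemmas 3.1 and 3.4]{HLW} are
then replaced by the identities \eqref{e:second} and \eqref{e:first}, the latter a
consequence of Cartan's homotopy formula. The three density arguments are replaced by
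Lemma~\ref{l:key}, which is stated for a pair of modules so that it applies across the
differential. Finally, Lemma~\ref{l:identify} identifies the exceptional $V$ directly. The only
general theorems used are those of Poincar\'e--Birkhoff--Witt (PBW), Dixmier and Jacobson.

Several ingredients are not new. The statements and the role of the operators $E_{0i}E_{0j}$
come from \cite{HLW}, and the differential is that of \cite{CLX,HLW}. The density method is used in
\cite{LLZ,DGYZ,HLW}. The closest antecedent of Lemma~\ref{l:key} is the one-module version given by
Hu and L\"u for contact superconformal algebras \cite[Lemma 3.2 and Theorem 3.5]{HL2}. Finite
differences of quadratic elements are familiar from the differentiators of Billig and Futorny
\cite{BF}. Recognizing a simple module from a one-dimensional weight space is a classical
device; see \cite{BL}.

Section~2 fixes notation. Section~3 contains the proof of the main result.
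Theorem~\ref{t:simple} is \cite[Theorem 3.1]{HLW}, while Proposition~\ref{p:trivial} and
Theorem~\ref{t:structure} contain \cite[Theorem 3.2 and Propositions 3.4--3.6]{HLW}. The
resulting criterion is Theorem~\ref{t:criterion}. Section~4 deduces the list of simple cuspidal
modules \cite[Theorem 4.2]{HLW}. As in \cite{HLW}, this application takes the classification of
\cite{MMZ} as input; Section~3 is independent of it.

\section{Preliminaries}

We work over $\C$. Modules and submodules are $\Z_2$-graded, $|x|$ is the parity of a
homogeneous element $x$, and brackets are supercommutators. We write $M\simeq M'$ if $M$ and $M'$
are isomorphic up to a change of parity. The indices $a,b$ run over $0,\dots,n$ and the indices
$i,j,l,s$ over $1,\dots,n$. We let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and put
$\one=\sum_ie_i$ and $|\lambda|=\sum_i\lambda_i$ for $\lambda\in\C^n$.

\subsection{The superconformal algebra $\cS'(1,n)$}

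Let $x_0=t$ and $x_i=\xi_i$ be the even and odd variables of $A$, and let $\p_a=\p/\p x_a$.
The Lie superalgebra $\cS(1,n)$ is spanned by the homogeneous fields $X=\sum_af_a\p_a$,
$f_a\in A$, for which
\[
\operatorname{div}X:=\p_0(f_0)+\sum_i(-1)^{|f_i|}\p_i(f_i)=0 .
\]
Its derived algebra is $\cS'=\cS'(1,n)$. Put $A^{(i)}=\{f\in A\mid\p_i(f)=0\}$. Then $\cS'$
contains the fields
\[
\p_a,\qquad x_a\p_b\quad(a\ne b),\qquad f\p_i\quad(f\in A^{(i)}).
\]
Indeed, each monomial field in this list is divergence-free and is an eigenvector, with nonzero
eigenvalue, of some $t\p_0+\xi_l\p_l\in\cS(1,n)$. Since $A=A^{(i)}\oplus A^{(i)}\xi_i$, we have
\begin{equation}\label{e:span}
A=\operatorname{span}\{fg\mid f\in A^{(i)},\ g\in A^{(j)}\}\qquad(i\ne j).
\end{equation}

\subsection{The Lie superalgebra $\mathfrak{sl}(1,n)$}

Let $E_{ab}$ be the matrix units of $\mathfrak{gl}(1,n)$; the odd ones are $E_{0i}$ and $E_{i0}$.
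The matrices of supertrace zero form $\g=\mathfrak{sl}(1,n)=\g_{-1}\oplus\g_0\oplus\g_1$. The
three summands are spanned, respectively, by the elements
\[
E_{i0},\qquad G_{ij}:=[E_{i0},E_{0j}]=E_{ij}+\delta_{ij}E_{00},\qquad E_{0j}.
\]
In particular the $E_{ab}$ with $a\ne b$ generate $\g$. Put $H_i=G_{ii}$. A vector has
\emph{weight} $\lambda\in\C^n$ if each $H_i$ acts on it by $\lambda_i$, and a \emph{weight module}
is a module spanned by such vectors. In the adjoint module, $G_{ij}$ has weight $e_i-e_j$ and
$E_{0j}$ has weight $\one-e_j$.

\subsection{The Weyl superalgebras $K_{1,n}$ and $K^+_{n,1}$}\label{s:weyl}

Let $K=K_{1,n}$ be the algebra of operators on $A$ generated by $A$ and the $\p_a$, so that
$K=\C[\p_0,\dots,\p_n]\,A$. We write $\p_a(f)$ for a derivative and $\p_af$ for a product in $K$.
The $K$-module $A\cong K/\sum_aK\p_a$ is simple. Hence, for a simple $K$-module $P$, the common
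kernel $P^\p$ of the $\p_a$ satisfies
\begin{equation}\label{e:const}
P^\p=0\quad\text{if }P\not\simeq A,\qquad A^\p=\C .
\end{equation}

\begin{lemma}\label{l:density}
Let $P$ be a simple $K$-module and $V$ a superspace. Every $K$-submodule of $P\otimes V$ equals
$P\otimes U$ for a graded subspace $U\subseteq V$.
\end{lemma}

\begin{proof}
The element $\prod_i(1-2\xi_i\p_i)$ has square $1$, commutes with the even part of $K$ and
anticommutes with the odd part. Its product with the parity operator of $P$ is an even
involution commuting with $K$, hence is $\pm1$. So $P$ is simple even as an ungraded module.
As $K$ has countable dimension, Dixmier's lemma gives $\operatorname{End}_KP=\C$. By the Jacobson
density theorem, $K\sum_kp_k\otimes v_k=\sum_kP\otimes v_k$ whenever the $p_k$ are linearly
independent.
\end{proof}

The Weyl superalgebra $K^+_{n,1}$ is generated by an odd variable $y_0$, even variables
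$y_1,\dots,y_n$ and the derivatives $D_a=\p/\p y_a$. For $\lambda\in\C^n$, let $Q(\lambda)$ be the
tensor product of $\Lambda(y_0)$ and $n$ factors, the $i$th of which is
\[
\C[y_i]\ \ \text{if }\lambda_i\in\Z_+,\qquad
\C[y_i^{\pm1}]/\C[y_i]\ \ \text{if }\lambda_i\in\Z_{<0},\qquad
y_i^{\lambda_i}\C[y_i^{\pm1}]\ \ \text{if }\lambda_i\notin\Z .
\]
It has a basis of monomials $y^\mu=y_1^{\mu_1}\cdots y_n^{\mu_n}$ and $y^\mu y_0$. We call the set
of exponents $\Gamma(\lambda)$, and note that $Q(\mu)=Q(\lambda)$ for $\mu\in\Gamma(\lambda)$. The
$K^+_{n,1}$-module $Q(\lambda)$ is simple, because the $y_aD_a$ separate the monomials and each
monomial generates all the others.

Let $\mathfrak{gl}(1,n)$ act through $E_{ab}\mapsto y_aD_b$. It preserves the span $Q(\lambda)_c$ of
the monomials of total degree $c$, where every $y_a$ has degree $1$. Define
\[
N(\lambda)=N_{n,1}(\lambda):=Q(\lambda)_{|\lambda|}.
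\]
This is a simple weight $\g$-module. Indeed, it is simple over the degree zero part of
$K^+_{n,1}$, which is generated by the $y_aD_b$, and
$\mathfrak{gl}(1,n)=\g\oplus\C\sum_aE_{aa}$ with the second summand acting by scalars. The module
$N(\zero)=\C$ is trivial.

\section{Shen--Larsson modules of $\cS'(1,n)$}

Tensor products of operators follow the sign rule. We omit the symbol $\otimes$ between
operators, so that elements of $K$ supercommute with operators on the second factor. For a
$K$-module $P$ and a $\g$-module $V$, the \emph{Shen--Larsson module} $F(P,V)$ is the space
$P\otimes V$ with the action of $\cS'$ given by the homomorphism \cite{XW,HLW}
\begin{equation}\label{e:pi}
\pi(f\p_b)=f\p_b+\p_0(f)E_{0b}-(-1)^{|f|}\sum_s\p_s(f)E_{sb}.
\end{equation}
The matrix part of $\pi(X)$ has supertrace $\operatorname{div}X$, so it lies in $A\otimes\g$ for
$X\in\cS'$. We record two immediate consequences of \eqref{e:pi}:
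\begin{gather}
\pi(\p_a)=\p_a,\qquad \pi(x_a\p_b)=x_a\p_b+E_{ab},\label{e:linear}\\
\pi(t^rf\p_i)=t^r\pi(f\p_i)+rt^{r-1}fE_{0i}\qquad(r\in\Z).\label{e:shift}
\end{gather}
Moreover $\pi(f\p_i)$ commutes with $t$, since $i\ne0$.

Throughout this section $P$ is an arbitrary simple $K$-module.

\subsection{Simplicity of Shen--Larsson modules}

\begin{lemma}\label{l:key}
Let $V,V'$ be simple $\g$-modules and $u\colon V\to V'$ a nonzero homogeneous linear map. Let
$M\subseteq F(P,V)$ and $M'\subseteq F(P,V')$ be submodules such that $M\ne0$ and
$AuM\subseteq M'$. Then $M'=F(P,V')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:density}, $KM=P\otimes U$ with $U\ne0$. For $a\ne b$, \eqref{e:linear} gives
$E_{ab}M\subseteq KM$, hence $E_{ab}KM\subseteq KM$. So $U$ is a $\g$-submodule, and $U=V$. As $M'$
is stable under the $\p_a$, we obtain
\[
M'\supseteq\C[\p_0,\dots,\p_n]\,AuM=uKM=P\otimes u(V).
\]
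Thus $U'=\{v\in V'\mid P\otimes v\subseteq M'\}$ is nonzero. For $a\ne b$, both $\pi(x_a\p_b)$ and
$x_a\p_b$ map $P\otimes U'$ into $M'$, and therefore so does $E_{ab}$. So $U'$ is a $\g$-submodule,
and $U'=V'$.
\end{proof}

The first use of this lemma has $V'=V$.

\begin{lemma}\label{l:generic}
Let $V$ be a simple $\g$-module with $E_{0i}E_{0j}V\ne0$ for some $i\ne j$. Then $F(P,V)$ is simple.
\end{lemma}

\begin{proof}
Let $X=f\p_i$ and $Y=g\p_j$, with $f\in A^{(i)}$ and $g\in A^{(j)}$ homogeneous. By \eqref{e:shift},
$\pi(t^rX)\pi(t^{2-r}Y)$ is the sum of $r(2-r)fE_{0i}\,gE_{0j}$ and a polynomial of degree at most
one in $r$. Taking the second difference at $r=0,1,2$ gives
\begin{equation}\label{e:second}
2\pi(tX)\pi(tY)-\pi(X)\pi(t^2Y)-\pi(t^2X)\pi(Y)=2(-1)^{|g|}fg\,E_{0i}E_{0j}.
\end{equation}
All fields on the left lie in $\cS'$. By \eqref{e:span}, every nonzero submodule $M$ therefore
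satisfies $AE_{0i}E_{0j}M\subseteq M$. Apply Lemma~\ref{l:key} with $u=E_{0i}E_{0j}$ and $M'=M$.
\end{proof}

It remains to see which weight modules escape Lemma~\ref{l:generic}.

\begin{lemma}\label{l:identify}
Let $V$ be a simple weight $\g$-module with $E_{0i}E_{0j}V=0$ for all $i\ne j$. Then
$V\simeq N(\lambda)$ for some $\lambda\in\C^n$.
\end{lemma}

\begin{proof}
The $E_{i0}$ anticommute and have square zero, so $V$ has a nonzero homogeneous weight vector $v$
with $\g_{-1}v=0$. Let $\lambda$ be its weight, and change parity if necessary so that $v$ is even.
The vector
\[
w=(v,y^\lambda)\in V\oplus N(\lambda)
\]
has weight $\lambda$. It is killed by $\g_{-1}$, and also by every $E_{0j}E_{0l}$, since $y_0^2=0$.
Note that $\g_{-1}$ kills $\g_0w$ as well. For $i\ne j$ and $j\ne l$ we get
\begin{equation}\label{e:contract}
0=E_{i0}E_{j0}E_{0j}E_{0l}w=E_{i0}(H_jE_{0l}-E_{0j}G_{jl})w=(\lambda_j+1)G_{il}w-G_{ij}G_{jl}w .
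\end{equation}

We claim that the $\lambda$-weight space of $L=U(\g)w$ is $\C w$. By PBW, $L=U(\g_1)U(\g_0)w$. The
sum of the coordinates of a weight is preserved by $\g_0$ and raised by $n-1$ by $\g_1$. So the
weight space is spanned by the vectors $mw$, where $m$ is a monomial of weight zero in the $G_{ij}$.
We use induction on the length of $m$, which allows us to reorder its factors. If $m$ has a
factor $H_i$, move it to the right, where it acts by $\lambda_i$. Otherwise, if $m\ne1$, choose a
factor $G_{jl}$. As $m$ has weight zero, it also has a factor $G_{ij}$. Move $G_{ij}G_{jl}$ to the
right and shorten $m$ by \eqref{e:contract}. This proves the claim.

Consequently $L$ contains neither of the simple summands $V$ and $N(\lambda)$. It thus meets both
trivially and projects isomorphically onto each.
\end{proof}

Lemmas~\ref{l:generic} and~\ref{l:identify} together give the first part of the main result.

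\begin{theorem}\label{t:simple}
Let $P$ be a simple $K$-module and $V$ a simple weight $\g$-module. If $F(P,V)$ is not a simple
$\cS'$-module, then $V\simeq N(\lambda)$ for some $\lambda\in\C^n$.\qed
\end{theorem}

\subsection{Simple subquotients of $F(P,N(\lambda))$}

Fix $\lambda\in\C^n$ and put $c=|\lambda|$. Write $Q_k=Q(\lambda)_k$ and $F_k=F(P,Q_k)$, so that
$F_c=F(P,N(\lambda))$. The de Rham differential, called $\mathrm{diff}$ in \cite{HLW}, is the odd
operator
\[
d=\p_0y_0-\sum_s\p_sy_s\colon\ F_k\longrightarrow F_{k+1}.
\]
Let $\tilde F_k$ be its kernel on $F_k$. The summands of $d$ anticommute and have square zero, so
$d^2=0$. We also have $[d,D_b]=\p_b$ and $[d,f]=(-1)^{|f|}\p_0(f)y_0-\sum_s\p_s(f)y_s$ for $f\in A$.
By the Leibniz rule, \eqref{e:pi} becomes Cartan's formula
\begin{equation}\label{e:cartan}
\pi(f\p_b)=(-1)^{|f|}[d,fD_b].
\end{equation}
Hence $d$ supercommutes with $\pi(\cS')$, so images and preimages of submodules under $d$ are
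submodules. Furthermore,
\begin{equation}\label{e:closed}
\pi(f\p_b)z=(-1)^{|f|}d(fD_bz)\qquad\text{whenever }dz=0 .
\end{equation}

The coefficient of $y^\lambda y_0$ in $d(p\otimes y^\lambda)$ is $(-1)^{|p|}\p_0p$, and $\p_0P\ne0$
because $[\p_0,t]=1$. So $dF_c\ne0$. If $\lambda_i\ne0$, then $\lambda-e_i\in\Gamma(\lambda)$ and the
same applies to $Q_{c-1}=N(\lambda-e_i)$. Thus
\begin{equation}\label{e:filtration}
0\ne dF_{c-1}\subseteq\tilde F_c\subsetneq F_c\qquad(\lambda\ne\zero).
\end{equation}

The second use of Lemma~\ref{l:key} has $V=Q_c$ and $V'=Q_{c-1}$.

\begin{proposition}\label{p:socle}
If $\lambda\notin\{\zero,e_1,\dots,e_n\}$, then every nonzero submodule of $F_c$ contains
$dF_{c-1}$. Hence $dF_{c-1}$ is the unique simple submodule of $F_c$.
\end{proposition}

\begin{proof}
Let $M$ be a nonzero submodule. The $2n$ operators $\pi(\p_i)$, $\pi(t\p_i)$ anticommute and have
square zero, so they all kill some nonzero $z\in M$. By \eqref{e:linear}, $\p_iz=0$ and
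$y_0D_iz=0$ for all $i$. Since $\lambda\ne\zero$, the monomial $1$ does not occur in $Q_c$, so the
second condition forces $y_0z=0$. Therefore $dz=0$. Replacing $M$ by $M\cap\tilde F_c$, we may
assume that $dM=0$.

There is a monomial $y^\mu\in Q_c$ with $\mu_i\mu_j\ne0$ for some $i\ne j$. If $\lambda$ has two
nonzero entries, take $\mu=\lambda$. Otherwise $\lambda=ce_i$ with $c\ne0,1$, and we take
$\mu=(c-1)e_i+e_j$ for any $j\ne i$. Hence the map
\[
u=D_iE_{0j}=y_0D_iD_j\colon\ Q_c\longrightarrow Q_{c-1}
\]
is nonzero. Let $X=f\p_i$ and $Y=g\p_j$, with $f\in A^{(i)}$ and $g\in A^{(j)}$ homogeneous, and let
$z\in M$. Applying \eqref{e:closed} to $\pi(tY)z,\ \pi(Y)z\in M$, and then \eqref{e:shift}, we find
\begin{equation}\label{e:first}
\bigl(\pi(X)\pi(tY)-\pi(tX)\pi(Y)\bigr)z
=(-1)^{|f|}d\bigl(fD_i(\pi(tY)-t\pi(Y))z\bigr)=(-1)^{|f|}d(fg\,uz).
\end{equation}
The left side lies in $M$. By \eqref{e:span}, $AuM$ is contained in the submodule
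$M'=\{z'\in F_{c-1}\mid dz'\in M\}$. Lemma~\ref{l:key} gives $M'=F_{c-1}$.
\end{proof}

For $\lambda=\zero$ we have $F(P,N(\zero))=P$, with $\cS'$ acting through its inclusion in $K$. Put
$\Delta P=\sum_a\p_aP$, which is nonzero. The same fields $X$ and $Y$ handle this case.

\begin{proposition}\label{p:trivial}
We have $\cS'P\subseteq\Delta P$, and the following hold.

(1) If $P\not\simeq A$, then $\Delta P$ is the unique simple $\cS'$-submodule of $P$.

(2) The nonzero proper $\cS'$-submodules of $A$ are $\C$ and $\Delta A$. The latter has
codimension one, and $\Delta A/\C$ is the only nontrivial simple subquotient of $A$.
\end{proposition}

\begin{proof}
In $K$, a homogeneous divergence-free field $\sum_af_a\p_a$ equals
$\p_0f_0+\sum_i(-1)^{|f_i|}\p_if_i$. This gives the first assertion. Let $M$ be an
$\cS'$-submodule of $P$.

Suppose that $\p_jM\ne0$ for some $j\ge1$, and choose $i\ge1$ with $i\ne j$. For $f\in A^{(i)}$ and
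$g\in A^{(j)}$ we have $(f\p_i)(g\p_j)=(-1)^{|f|}\p_ifg\p_j$. So $M\supseteq\p_iA\p_jM$ by
\eqref{e:span}, and applying $\C[\p_0,\dots,\p_n]$ gives $M\supseteq\p_iK\p_jM=\p_iP$. For $a\ne i$,
\[
\p_aP=\p_a(\p_i\xi_i+\xi_i\p_i)P\subseteq\p_iP+(\xi_i\p_a)\p_iP\subseteq M .
\]
Thus $M\supseteq\Delta P$. If instead $\p_jM=0$ for all $j\ge1$, then $\p_0=[\p_1,\xi_1\p_0]$ also
kills $M$, so $M\subseteq P^\p$.

Both statements now follow from \eqref{e:const}, since $\Delta A$ is spanned by all monomials
other than $t^{-1}\xi_1\cdots\xi_n$.
\end{proof}

We can now read off all three layers of \eqref{e:filtration}.

\begin{theorem}\label{t:structure}
Let $P$ be a simple $K$-module, $\lambda\in\C^n\setminus\{\zero\}$ and $c=|\lambda|$. The
submodules $0\ne dF_{c-1}\subseteq\tilde F_c\subsetneq F_c=F(P,N(\lambda))$ have the following
properties.

(1) If $\lambda\notin\{e_1,\dots,e_n\}$, then $dF_{c-1}$ is the unique simple submodule of $F_c$.
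If $\lambda=e_i$, then $dF_{c-1}\simeq P$ when $P\not\simeq A$, and $dF_{c-1}\simeq A/\C$ when
$P\simeq A$.

(2) $\cS'$ acts by zero on $\tilde F_c/dF_{c-1}$.

(3) $F_c/\tilde F_c\simeq dF_c$. If $\lambda\ne-\one$, this module is simple. If
$\lambda=-\one$, then $dF_c\simeq\Delta P$.

\noindent
The submodules of the layers $P$, $A/\C$ and $\Delta P$ are described by
Proposition~\ref{p:trivial} and its proof.
\end{theorem}

\begin{proof}
(1) The first case is Proposition~\ref{p:socle}. If $\lambda=e_i$, then $F_{c-1}=P$ and the kernel
of $d$ on it is $P^\p$, so \eqref{e:const} applies.

(2) This is \eqref{e:closed}.

(3) If $\lambda_i\ne-1$ for some $i$, then $\lambda+e_i$ lies in $\Gamma(\lambda)$ and not in
$\{\zero,e_1,\dots,e_n\}$. So Proposition~\ref{p:socle} applies to $F_{c+1}=F(P,N(\lambda+e_i))$.
If $\lambda=-\one$, then $Q_{c+1}=\C y^{-\one}y_0$ is a trivial $\g$-module, and $Q_c$ has the basis
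$q_0=y^{-\one}$, $q_s=y^{-\one-e_s}y_0$. Since $d(P\otimes q_a)=\p_aP\otimes Q_{c+1}$, we get
$dF_c=\Delta P\otimes Q_{c+1}$.
\end{proof}

Theorem~\ref{t:simple}, Proposition~\ref{p:trivial} and \eqref{e:filtration} combine into the
following criterion.

\begin{theorem}\label{t:criterion}
Let $P$ be a simple $K$-module and $V$ a simple weight $\g$-module. Then $F(P,V)$ is simple if
and only if either $V\not\simeq N(\lambda)$ for all $\lambda\in\C^n$, or $V$ is trivial and
$P=\Delta P$.\qed
\end{theorem}

\section{Cuspidal modules}

For $k\in\Z$ and $i<n$, consider the elements
\[
L_k=-t^{k+1}\p_0-(k+1)t^k\xi_1\p_1,\qquad h_i=\xi_i\p_i-\xi_{i+1}\p_{i+1}
\]
of $\cS'$. A simple $\cS'$-module is \emph{cuspidal} if $L_0$ acts diagonalizably with
finite-dimensional eigenspaces, and its eigenvalues lie in one coset of $\Z$ and are unbounded in
both directions.

We recall the classification of \cite{MMZ}. In the coordinates $t,t^{-1}\xi_1,\xi_2,\dots,\xi_n$,
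the algebra $\cS'$ is the one denoted there by $\mathrm S(n;0)$. Put $w_0=0$, $w_1=2^n-2$ and
$w_i=-2^{i-1}$ for $i\ge2$, and let $Z=\sum_iw_i\xi_i\p_i\in\cS'$. The signs of the eigenvalues of
$\operatorname{ad}Z$ give a decomposition $\cS'=\cS^-\oplus\cS^0\oplus\cS^+$, where $\cS^0$ is spanned
by the $L_k$ and the $t^kh_i$. For $\ell\in\Z_+^{n-1}$ with $\ell_1\ge1$, and $\delta,\beta\in\C$, let
$\cS^0\oplus\cS^+$ act on a space with basis $z_m$, $m\in\Z$, by
\begin{equation}\label{e:tens}
L_kz_m=-(m+k\delta+\beta)z_{m+k},\qquad(t^kh_i)z_m=\ell_iz_{m+k},\qquad\cS^+z_m=0 .
\end{equation}
The induced $\cS'$-module has a unique simple quotient $V(\ell,\delta,\beta)$.

\begin{theorem}[{\cite[Theorems B, C and D]{MMZ}}]\label{t:mmz}
Up to parity, every simple cuspidal $\cS'$-module is isomorphic to some $V(\ell,\delta,\beta)$ with
$\ell\in\Z_+^{n-1}$ and either $\ell_1\ge2$ or $\ell_1=\delta=1$.
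\end{theorem}

For $\alpha\in\C$, let $t^\alpha A$ be the simple weight $K$-module
$t^\alpha\C[t^{\pm1}]\otimes\Lambda(n)$. The vectors $z_m$ in the next proof are those of
\cite[Proposition 4.1]{HLW}.

\begin{proposition}\label{p:realize}
Each module $V(\ell,\delta,\beta)$ of Theorem~\ref{t:mmz} is, up to parity, a subquotient of
$F(t^{\beta-\delta}A,V)$ for a finite-dimensional simple $\g$-module $V$.
\end{proposition}

\begin{proof}
Put $\mu_1=\delta-1$ and $\mu_i=\delta-\ell_1-\dots-\ell_{i-1}$ for $i\ge2$. Let $\nu=\mu$ if
$\delta=1$, and $\nu=\mu+\one-e_1$ otherwise. In both cases $\nu_i-\nu_{i+1}\in\Z_+$ for $i<n$. So
there is a finite-dimensional simple $\g$-module $V$ with a vector $v'\ne0$ of weight $\nu$ killed
by the $E_{ab}$ with $a<b$.

We perform an odd reflection. Since $w_1>w_0>w_2>\dots>w_n$, the vector $E_{10}v'$ is killed by the
$E_{ab}$ with $w_a>w_b$. Also $E_{01}E_{10}v'=(\delta-1)v'$. If $\delta\ne1$, put $v=E_{10}v'$. If
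$\delta=1$, then $E_{10}v'=0$ by simplicity, and we put $v=v'$. In both cases $v$ is nonzero, has
weight $\mu$, and is killed by the $E_{ab}$ with $w_a>w_b$.

By PBW, $v$ has the largest eigenvalue of $\sum_iw_iE_{ii}$ on $V$. Hence the vectors
$z_m=t^{\beta-\delta+m}\xi_1\otimes v$ have the largest eigenvalue of $\pi(Z)$, and $\cS^+$ kills
them. Using $\xi_1^2=0$ and $E_{0j}v=0$ for $j\ge2$, we obtain from \eqref{e:pi}
\[
L_kz_m=-\bigl(\beta-\delta+m+(k+1)(\mu_1+1)\bigr)z_{m+k},\qquad
(t^kh_i)z_m=(\mu_i-\mu_{i+1}+\delta_{i1})z_{m+k}.
\]
These are the relations \eqref{e:tens}. So the submodule generated by the $z_m$ is a nonzero
quotient of the induced module, and it maps onto $V(\ell,\delta,\beta)$.
\end{proof}

\begin{theorem}\label{t:cuspidal}
Up to parity, every simple cuspidal $\cS'$-module is a subquotient of some $F(t^\alpha A,V)$ with
$V$ simple and finite-dimensional, and these simple cuspidal modules are exactly the following:

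(1) $\Delta A/\C$, and $t^\alpha A$ with $\alpha\in\C\setminus\Z$;

(2) $dF(t^\alpha A,N(ke_1))$ and $dF(t^\alpha A,N(-\one-ke_n))$, with $\alpha\in\C$ and
$k\in\Z_{\ge1}$;

(3) $F(t^\alpha A,V)$, with $\alpha\in\C$ and $V$ a finite-dimensional simple $\g$-module such that
$V\not\simeq N(\lambda)$ for all $\lambda\in\Z_+^n\cup\Z_{<0}^n$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{t:mmz} and Proposition~\ref{p:realize}. If
$\lambda\notin\Z_+^n\cup\Z_{<0}^n$, then $\Gamma(\lambda)$ contains $\lambda+\Z_+(e_i-e_j)$ for some
$i\ne j$, so $N(\lambda)$ is infinite-dimensional. Thus either $V$ is as in (3), and
$F(t^\alpha A,V)$ is simple by Theorem~\ref{t:simple}, or $V\simeq N(ke_1)$ or
$V\simeq N(-\one-ke_n)$ with $k\in\Z_+$. In the latter cases, Theorem~\ref{t:structure} shows that
the modules in (2) are simple, and that every nontrivial simple subquotient either occurs in (2)
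or is a subquotient of $t^\alpha A$. Now $t^\alpha A=A$ for $\alpha\in\Z$, and $\p_0$ is surjective on
$t^\alpha A$ otherwise. So Proposition~\ref{p:trivial} gives the simple modules in (1).

Conversely, $L_0$ acts on $F(t^\alpha A,V)$ as $-(t\p_0+\xi_1\p_1+H_1)$. This operator is
diagonalizable, with finite-dimensional eigenspaces and eigenvalues in one coset of $\Z$. Each
listed module contains the vectors $t^{\alpha+m}\otimes v$, or their nonzero classes, for a fixed
weight vector $v$ and all but finitely many $m\in\Z$. For (2), this follows from
$d(t^{\alpha+m}\otimes y^\lambda)=(\alpha+m)t^{\alpha+m-1}\otimes y^\lambda y_0$. Hence all listed
modules are cuspidal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} Y.~Billig, V.~Futorny, Classification of irreducible representations of Lie algebra
of vector fields on a torus, \emph{J. Reine Angew. Math.} 720 (2016), 199--216.

\bibitem{BFIK} Y.~Billig, V.~Futorny, K.~Iohara, I.~Kashuba, Classification of simple strong
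Harish-Chandra $W(m,n)$-modules, arXiv:2006.05618.

\bibitem{BL} D.~J.~Britten, F.~W.~Lemire, A classification of simple Lie modules having a
1-dimensional weight space, \emph{Trans. Amer. Math. Soc.} 299 (1987), 683--697.

\bibitem{CLX} Y.~Cai, R.~L\"u, Y.~Xue, Classification of simple strong Harish-Chandra modules over
the Lie superalgebra of vector fields on $\C^{m|n}$, arXiv:2106.04801.

\bibitem{DGYZ} B.~Frisk Dubsky, X.~Guo, Y.~Yao, K.~Zhao, Simple modules over the Lie algebras of
divergence zero vector fields on a torus, arXiv:1709.03929.

\bibitem{HL1} J.~Hu, R.~L\"u, Tensor modules over the Lie algebras of divergence zero vector fields
on $\C^n$, arXiv:2505.05944.

\bibitem{HL2} J.~Hu, R.~L\"u, Simple modules over the contact superconformal algebras
$\mathcal K(n)$ for $n\ge4$, arXiv:2612.11114.

\bibitem{HLW} J.~Hu, R.~L\"u, X.~Wang, Simple modules over the superconformal algebra $\cS'(1,n)$,
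arXiv:2606.14099.

\bibitem{KV} V.~G.~Kac, J.~W.~van de Leur, On classification of superconformal algebras, in
\emph{Strings '88}, World Scientific, 1989, 77--106.

\bibitem{L} T.~A.~Larsson, Conformal fields: a class of representations of $\mathrm{Vect}(N)$,
\emph{Internat. J. Modern Phys. A} 7 (1992), 6493--6508.

\bibitem{LLZ} G.~Liu, R.~L\"u, K.~Zhao, Irreducible Witt modules from Weyl modules and
$\mathfrak{gl}_n$-modules, arXiv:1612.00315.

\bibitem{MMZ} C.~Mart\'inez, O.~Mathieu, E.~Zelmanov, Cuspidal modules over superconformal algebras
of rank $\ge1$, arXiv:2505.20974.

\bibitem{S} G.~Shen, Graded modules of graded Lie algebras of Cartan type (I): mixed products of
modules, \emph{Sci. Sinica Ser. A} 29 (1986), 570--581.

\bibitem{XW} Y.~Xue, Y.~Wang, Tensor modules over Witt superalgebras, \emph{Sci. China Math.} 66
(2023).

\end{thebibliography}

\end{document}
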